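\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\title{Golod permanental ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Golod property for ideals of permanents over a field of characteristic different from $2$. We prove that the $t\times t$ permanents of a generic or generic symmetric matrix generate a Golod ideal only when that ideal is principal. Hankel matrices behave differently. The $2\times 2$ permanents of a generic $m\times n$ Hankel matrix with $3\le m\le n$ generate a Golod ideal exactly when $m+n\ge 9$, and the ideal then has a linear resolution. These results settle a question of Briggs, Chau and De Stefani, positively for symmetric matrices and negatively for Hankel matrices.
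\end{abstract}
\maketitle

\section{Introduction}

Let $R=S/I$ be a graded quotient of a polynomial ring over a field $k$. Serre bounded the Betti numbers of $k$ over $R$ in terms of the finite resolution of $R$ over $S$, and $R$ is called \emph{Golod} when his bound is attained. Infinite free resolutions are unusually well understood over such rings; see \cite[\S 5]{Avr} for a survey. Deciding whether a given ring is Golod is often difficult, however. A linear resolution of $I$ is sufficient, and the vanishing of all products on Koszul homology is necessary, but in general neither condition characterizes the property.

Recent work has closed this gap for several classical families. Briggs, Chau and De Stefani \cite{BCD} prove that determinantal ideals and binomial edge ideals are Golod only when their resolutions are linear, and Javadekar \cite{Jav} treats ideals generated by subsets of $2\times2$ minors. Less is known about the ideal $P_t(X)$ generated by the $t\times t$ permanents of a matrix $X$. In characteristic $2$ it is determinantal, so we assume for the rest of the introduction that $\operatorname{char}k\ne2$.

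When $X$ is generic, \cite[Theorem 2.9]{BCD} says that $P_t(X)$ is Golod only if it is principal, provided that $t=2$, or that $t\in\{3,4\}$ and $\operatorname{char}k=0$. The proof uses the fact that the maximal permanents of a generic $t\times(t+1)$ matrix form a regular sequence in these cases \cite{LS,BCMV}. The authors ask whether their theorem extends to larger $t$. On the basis of computer experiments, they also pose the following question.

\begin{question}[{\cite[Question 2.11]{BCD}}]\label{q:main}
Let $X$ be a generic symmetric or generic Hankel matrix. Is $P_2(X)$ Golod if and only if $X$ has size $2\times 2$?
\end{question}

Our first main result answers the symmetric half of Question~\ref{q:main}. It covers permanents of every size, and it also removes the restrictions on $t$ and on the characteristic from the generic case.

\begin{thm}[see Theorem~\ref{thm:generic}]\label{intro1}
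Let $X$ be an $m\times n$ matrix that is generic or generic symmetric, and let $2\le t\le m\le n$. The ideal $P_t(X)$ is Golod if and only if $t=m=n$.
\end{thm}

The proof needs no information about the height of $P_t(X)$. We show instead that the Koszul relation between two particular permanents is a minimal syzygy. This comes down to the statement that the matrix of permanental cofactors of a square matrix stays nonsingular modulo its permanent. The matrix of ordinary cofactors, by contrast, has rank one modulo the determinant.

For Hankel matrices the answer to Question~\ref{q:main} is no. Our second main result lists all of the Golod cases.

\begin{thm}[see Theorem~\ref{thm:hankel}]\label{intro2}
Let $X$ be a generic $m\times n$ Hankel matrix with $2\le m\le n$. The ideal $P_2(X)$ is Golod if and only if
\begin{enumerate}
\item $m=n=2$, or
\item $m\ge3$ and $m+n\ge9$.
\end{enumerate}
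\end{thm}

The smallest counterexamples to Question~\ref{q:main} thus have sizes $3\times6$ and $4\times5$, and the smallest square one has size $5\times5$. The ideals in Theorem~\ref{intro2} were studied by Grieco, Guerrieri and Swanson \cite{GGS}, who computed their Gr\"obner bases and primary decompositions. Our description of the quadrics in \S\ref{sec:quadrics} overlaps with their work, but we derive everything that we use.

In the course of proving these theorems, we show that the necessary condition and the sufficient condition recalled above coincide for all of the ideals involved.

\begin{cor}[see Corollaries~\ref{cor:linear} and~\ref{cor:betti}]
An ideal as in Theorem~\ref{intro1} or Theorem~\ref{intro2} is Golod if and only if it has a linear resolution. In case \textup{(2)} of Theorem~\ref{intro2}, the Poincar\'e series of $k$ over the quotient ring is
\[
\frac{1+z}{1-(m+n-2)z-(m+n-9)z^2}.
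\]
\end{cor}

We do not treat larger permanents of Hankel matrices. Theorem~\ref{intro2} leads us to ask:

\begin{question}
Fix $t\ge3$. Does $P_t(X)$ have a linear resolution when $X$ is a generic $m\times n$ Hankel matrix and both $m$ and $n$ are sufficiently large?
\end{question}

The paper is arranged as follows. In \S\ref{sec:products} we collect the facts about Koszul homology that we need. Theorems~\ref{intro1} and~\ref{intro2} are proved in \S\ref{sec:generic} and \S\ref{sec:hankel}, respectively. In \S\ref{sec:applications} we compute Betti numbers and discuss dependence on the characteristic.

\section*{Notation and Conventions}

\begin{enumerate}
\item The field $k$ has characteristic different from $2$, except in Corollary~\ref{cor:char}.
\item $S$ is a standard graded polynomial ring over $k$ with homogeneous maximal ideal $\m$. We let $I\subseteq\m^2$ be a homogeneous ideal and set $R=S/I$. We call $I$ Golod when $R$ is Golod.
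\item $K^R$ is the Koszul complex of $R$ on the variables of $S$. We write $H_i(R)$ for its homology, and we identify the algebra $H_*(R)$ with $\Tor^S_*(R,k)$. In particular, $H_1(R)=I/\m I$.
\item The permanent of a $t\times t$ matrix $Y=(y_{ij})$ is $\per Y=\sum_{\sigma}\prod_i y_{i,\sigma(i)}$, where $\sigma$ runs over all permutations.
\item When $I=P_t(X)$, the variables of $S$ are the distinct entries of $X$.
\item \emph{Degree} refers to the standard grading. We use \emph{weight} for an auxiliary grading, which is specified in each section.
\end{enumerate}

\section{Products in Koszul homology}\label{sec:products}

\subsection{Past results}

If $S$ has $e$ variables, then $R$ is Golod when
\begin{equation}\label{eq:golod}
\sum_{i\ge0}\dim_k\Tor_i^R(k,k)\,z^i=\frac{(1+z)^e}{1-\sum_{i\ge1}\dim_kH_i(R)\,z^{i+1}}.
\end{equation}
We will use three known results.

\begin{thm}\label{thm:known}\
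\begin{enumerate}
\item \textup{(\cite{Gol}; see \cite[Remark 5.2.1]{Avr})} If $R$ is Golod, then $H_i(R)H_j(R)=0$ for all $i,j\ge1$.
\item \textup{(\cite{BF}; see also \cite[Theorem 4]{HRW})} If $I$ has a linear resolution, then $R$ is Golod.
\item \textup{(\cite{AG})} If $R$ is Gorenstein of codimension $c$, then $H_c(R)\cong k$, and multiplication $H_i(R)\times H_{c-i}(R)\to H_c(R)$ is a perfect pairing for each $i$.
\end{enumerate}
\end{thm}

\subsection{Koszul relations and specialization}

The next two lemmas are standard. The first reads off a product from the second differential in the minimal resolution of $R$.

\begin{lem}\label{lem:relation}
Let $f_1,\dots,f_s$ be a minimal homogeneous generating set of $I$. Let $F_1$ be the free $S$-module with basis $\varepsilon_1,\dots,\varepsilon_s$, and let $Z$ be the kernel of the map $F_1\to S$ given by $\varepsilon_i\mapsto f_i$. The product of the classes of $f_i$ and $f_j$ in $H_1(R)$ vanishes if and only if the Koszul relation $f_i\varepsilon_j-f_j\varepsilon_i$ lies in $\m Z$.
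\end{lem}

\begin{proof}
Extend $F_1\to S$ to a minimal free resolution $(F,d)$ of $R$, and let $E$ be the Koszul complex on $f_1,\dots,f_s$ over $S$. The augmentation $E\to R$ is a map of dg $S$-algebras. It therefore induces an algebra map $E\otimes_Sk\to\Tor^S_*(R,k)$, which may be computed from any lift $E\to F$. Choose a lift that is the identity in homological degrees $0$ and $1$. It sends $\varepsilon_i\wedge\varepsilon_j$ to an element of $F_2$ whose boundary is $f_i\varepsilon_j-f_j\varepsilon_i$. The claim follows, because $d_2$ induces an isomorphism $F_2/\m F_2\to Z/\m Z$.
\end{proof}

\begin{lem}\label{lem:special}
Let $S'$ be obtained from $S$ by setting some variables to zero, let $I'$ be the image of $I$, and put $R'=S'/I'$. If $H_1(R')^2\ne0$, then $H_1(R)^2\ne0$.
\end{lem}

\begin{proof}
Killing these variables and the corresponding exterior generators defines a map of dg algebras $K^R\to K^{R'}$. On $H_1$ it induces the surjection $I/\m I\to I'/\m I'$. Hence it maps $H_1(R)^2$ onto $H_1(R')^2$.
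\end{proof}

\section{Generic and symmetric matrices}\label{sec:generic}

\subsection{Permanental cofactors}

Fix $t\ge2$, and let $Y=(y_{ij})$ be a $t\times t$ matrix that is generic or generic symmetric. Let $q_{ij}$ be the permanent of the matrix obtained from $Y$ by deleting row $i$ and column $j$. Set
\[
f=\per Y,\qquad Q=(q_{ij}).
\]

\begin{lem}\label{lem:cofactor}
The polynomial $f$ is irreducible in $k[Y]$, and it does not divide $\det Q$.
\end{lem}

\begin{proof}
Irreducibility is well known, and we include an argument that covers both cases. Grade $k[Y]$ by $\mathbb Z^t$, giving $y_{ij}$ multidegree $\mathbf e_i+\mathbf e_j$. Then $f$ is homogeneous, so in any factorization $f=gh$ both factors are homogeneous.

Setting the off-diagonal variables to zero sends $f$ to $y_{11}\cdots y_{tt}$. It therefore sends $g$ to a nonzero scalar multiple of $\prod_{i\in A}y_{ii}$, for some $A\subseteq\{1,\dots,t\}$. Thus $g$ has multidegree $2\sum_{i\in A}\mathbf e_i$, and it involves only variables with both indices in $A$. Likewise, $h$ involves only variables with both indices outside $A$. If there were $i\in A$ and $j\notin A$, then $y_{ij}$ would not occur in $f$. But the monomial $y_{ij}y_{ji}\prod_{l\ne i,j}y_{ll}$ has coefficient $1$ in $f$. So $A$ or its complement is empty, and $g$ or $h$ is constant.

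For the second assertion, it suffices to find a symmetric matrix over $k$ at which $f$ vanishes and $\det Q$ does not. Take
\[
\begin{pmatrix}
1-t&1&1&\cdots&1\\
1&1&0&\cdots&0\\
1&0&1&\cdots&0\\
\vdots&\vdots&\vdots&\ddots&\vdots\\
1&0&0&\cdots&1
\end{pmatrix}.
\]
Only the identity and the transpositions $(1\ i)$ contribute to its permanent, which is $(1-t)+(t-1)=0$. Its permanental cofactors are as follows, where $i,j\ge2$ are distinct.
\begin{itemize}
\item We have $q_{11}=1$, the permanent of an identity matrix.
\item We have $q_{j1}=q_{1j}=1$. Indeed, once row $1$ and column $j$ are deleted, row $j$ must be matched with column $1$, and the other rows must use the diagonal.
\item We have $q_{jj}=(1-t)+(t-2)=-1$, by the count used for the permanent.
\item We have $q_{ij}=1$. Here row $j$ must be matched with column $1$, column $i$ must be matched with row $1$, and the other rows must use the diagonal.
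\end{itemize}
Subtracting the first row of $Q$ from each of the others leaves an upper triangular matrix with diagonal $(1,-2,\dots,-2)$. Hence $\det Q$ takes the value $(-2)^{t-1}\ne0$.
\end{proof}

\begin{rem}
Mignon and Ressayre \cite{MR} evaluate at a similar zero of the permanent to show that its Hessian is nonsingular there in characteristic $0$.
\end{rem}

\subsection{The Golod property}

\begin{thm}\label{thm:generic}
Let $X$ be an $m\times n$ matrix that is generic or generic symmetric, let $2\le t\le m\le n$, and set $R=S/P_t(X)$. If $t=m=n$, then $P_t(X)$ is principal and $R$ is Golod. Otherwise $H_1(R)^2\ne0$, and $R$ is not Golod.
\end{thm}

\begin{proof}
A principal ideal has a linear resolution, so the first assertion follows from Theorem~\ref{thm:known}(2). In the remaining cases $n\ge t+1$, and by Theorem~\ref{thm:known}(1) it suffices to prove that $H_1(R)^2\ne0$.

As in \cite{BCD}, we first pass to a submatrix. Let $X'$ be the upper left submatrix of size $t\times(t+1)$ in the generic case, and of size $(t+1)\times(t+1)$ in the symmetric case. Set to zero all variables that do not occur in $X'$. Every $t\times t$ submatrix not contained in $X'$ acquires a zero row or column, so $P_t(X)$ specializes to $P_t(X')$. By Lemma~\ref{lem:special}, we may therefore assume that
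\[
X=\begin{pmatrix}Y&\mathbf x\end{pmatrix}
\qquad\text{or}\qquad
X=\begin{pmatrix}Y&\mathbf x\\ \mathbf x^{T}&c\end{pmatrix}.
\]
Here $Y$ is as in Lemma~\ref{lem:cofactor}, $\mathbf x=(x_1,\dots,x_t)^T$ is a column of variables, and $c$ is a variable.

Give the entries of $Y$ weight $0$, each $x_i$ weight $1$, and $c$ weight $2$. Every $t\times t$ permanent of $X$ is homogeneous for this grading. The only one of weight $0$ is $f=\per Y$. Those of weight $1$ are
\[
g_j=\sum_{i=1}^t x_iq_{ij},\qquad 1\le j\le t,
\]
where $g_j$ is obtained from $\begin{pmatrix}Y&\mathbf x\end{pmatrix}$ by deleting column $j$ and expanding along the last column. All remaining permanents have weight $2$. Since $\det Q\ne0$, the forms $f,g_1,\dots,g_t$ are linearly independent. We extend them to a minimal generating set of $P_t(X)$ by permanents of weight $2$. Let $Z$ be the module of syzygies on this set, graded by degree and weight.

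\medskip
\noindent\emph{Claim.} Every homogeneous element of $Z$ of weight at most $1$ and degree less than $2t$ is zero.
\medskip

We first deduce the theorem from the claim. The Koszul relation between $f$ and $g_1$ is a nonzero element of $Z$ of weight $1$ and degree $2t$. All variables have nonnegative weight. So if this relation were in $\m Z$, it would be a combination of homogeneous syzygies of weight at most $1$ and degree less than $2t$. The claim rules this out, and Lemma~\ref{lem:relation} gives $H_1(R)^2\ne0$.

It remains to prove the claim. A syzygy of weight $0$ involves only $f$, so it is zero. A syzygy of weight $1$ and degree less than $2t$ is a relation
\[
\Bigl(\sum_{i=1}^ta_ix_i\Bigr)f+\sum_{j=1}^tb_jg_j=0,
\]
where $a_i,b_j\in k[Y]$ and the $b_j$ are forms of degree less than $t$. Comparing coefficients of $x_i$ gives
\[
a_if+\sum_{j=1}^tq_{ij}b_j=0\qquad\text{for all }i.
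\]
Multiplying this system by the adjugate of $Q$, we see that $f$ divides $(\det Q)b_j$ for every $j$. By Lemma~\ref{lem:cofactor}, $f$ divides $b_j$. Since $f$ has degree $t$, we get $b_j=0$ for all $j$, and then $a_i=0$ for all $i$.
\end{proof}

\section{Hankel matrices}\label{sec:hankel}

Throughout this section, $2\le m\le n$ and $N=m+n-2$. We set
\[
S=k[x_0,\dots,x_N],\qquad X=(x_{i+j})_{0\le i<m,\ 0\le j<n},\qquad I=P_2(X).
\]
Give $x_i$ weight $i$. Then $I$ is homogeneous for both degree and weight, and we write $I_{d,w}$ and $R_{d,w}$ for the components of degree $d$ and weight $w$. Reversing the order of the rows and of the columns of $X$ shows that $I$ is preserved by the \emph{reflection} $x_i\mapsto x_{N-i}$. On quadrics, the reflection exchanges the weights $w$ and $2N-w$.

Our goal is the following result.

\begin{thm}\label{thm:hankel}
The following conditions are equivalent.
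\begin{enumerate}
\item $I$ has a linear resolution.
\item $R$ is Golod.
\item $H_i(R)H_j(R)=0$ for all $i,j\ge1$.
\item Either $m=n=2$, or $m\ge3$ and $m+n\ge9$.
\end{enumerate}
\end{thm}

\subsection{The quadrics}\label{sec:quadrics}

Take rows $i,i+s$ and columns $j,j+u$ of $X$, and put $a=i+j$. The resulting permanent is
\begin{equation}\label{eq:perm}
x_ax_{a+s+u}+x_{a+s}x_{a+u}.
\end{equation}
The triples that occur are exactly those with $1\le s<m$, $1\le u<n$ and $0\le a\le N-s-u$.

We record these binomials in graphs. Fix $0\le w\le N$. A monomial $x_ax_b$ of weight $w$ with $a\le b$ is determined by its \emph{gap} $b-a$. The possible gaps are the integers $g$ with $0\le g\le w$ and $g\equiv w\pmod 2$. Let $\Gamma_w$ be the graph on these integers in which $g<G$ are adjacent if and only if
\begin{equation}\label{eq:edge}
G-g\le2(m-1)\qquad\text{and}\qquad G+g\le2(n-1).
\end{equation}

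\begin{lem}\label{lem:graph}
Let $0\le w\le N$.
\begin{enumerate}
\item The space $I_{2,w}$ is spanned by the sums of two monomials whose gaps are adjacent in $\Gamma_w$.
\item The graph $\Gamma_w$ is connected.
\item If $\Gamma_w$ contains an odd cycle, then $R_{2,w}=0$. Otherwise $R_{2,w}$ is one-dimensional, and no quadratic monomial of weight $w$ lies in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
The two monomials in \eqref{eq:perm} have gaps $G=s+u$ and $g=|u-s|$. Since $m\le n$, we may interchange $s$ and $u$ if necessary and assume that $s\le u$. Then $s=(G-g)/2$ and $u=(G+g)/2$, and the conditions $s<m$ and $u<n$ become \eqref{eq:edge}. The condition on $a=(w-G)/2$ holds automatically, because $G\le w\le N$. This proves (1).

For (2), we show that each vertex $G\ge2$ is adjacent to a smaller one. If $G\ge2m-2$, take $g=G-2(m-1)$. Then $G+g\le2N-2(m-1)=2(n-1)$, so \eqref{eq:edge} holds. If $G<2m-2$, take the element $g\in\{0,1\}$ that has the parity of $G$. Then $G-g\le G+g\le2(m-1)$, so \eqref{eq:edge} holds again.

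By (1), the dual of $R_{2,w}$ is the space of $k$-valued functions on the vertices of $\Gamma_w$ that change sign along every edge. Part (3) now follows from (2), since $\operatorname{char}k\ne2$.
\end{proof}

\begin{lem}\label{lem:low}
Assume that $n\ge3$.
\begin{enumerate}
\item The quadrics in $I$ of weight at most $3$ are spanned by
\[
p=x_0x_2+x_1^2\qquad\text{and}\qquad q=x_0x_3+x_1x_2.
\]
\item If $m=2$ or $(m,n)=(3,3)$, then $x_2^2\notin I$.
\item If $m\ge3$ and $n=4$, then $R_{2,4}=0$, and $I_{2,5}$ is spanned by $x_1x_4+x_2x_3$ and $x_0x_5+x_2x_3$.
\item If $m\ge3$ and $n\ge5$, then $R_{2,w}=0$ for $4\le w\le2N-4$.
\end{enumerate}
\end{lem}

\begin{proof}
The graphs $\Gamma_0$ and $\Gamma_1$ are points, and $\Gamma_2$ and $\Gamma_3$ are single edges. This gives (1). By \eqref{eq:edge}, the edges among the vertices $0,2,4$, and among the vertices $1,3,5$, are present under the following conditions.
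\[
\begin{array}{c|c|c||c|c|c}
\{0,2\}&\{0,4\}&\{2,4\}&\{1,3\}&\{1,5\}&\{3,5\}\\ \hline
\text{always}&m\ge3&n\ge4&\text{always}&m\ge3,\ n\ge4&n\ge5
\end{array}
\]

In the situation of (2), suppose first that $N\ge4$. Then $\Gamma_4$ is a path, and Lemma~\ref{lem:graph}(3) applies. If $N=3$, then $x_2^2$ is the reflection of $x_1^2$, which is not in $I$ by (1).

In the situation of (3), $\Gamma_4$ is a triangle, and $\Gamma_5$ has edges $\{1,3\}$ and $\{1,5\}$. In the situation of (4), $\Gamma_w$ contains a triangle whenever $4\le w\le N$, and the other weights follow by reflection.
\end{proof}

\subsection{Small matrices}

We next exhibit nonzero products when $m=2$ or $n\le4$. A single Koszul relation suffices for most of these sizes.

\begin{prop}\label{prop:thin}
If $m=2$ and $n\ge3$, or if $(m,n)=(3,3)$, then $H_1(R)^2\ne0$.
\end{prop}

\begin{proof}
Choose a weight-homogeneous basis of the quadrics in $I$ that contains $p$ and $q$, and let $Z$ be its module of syzygies. We claim that $Z$ has no nonzero homogeneous element of degree $3$ and weight at most $4$.

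By Lemma~\ref{lem:low}(1), the only products to consider in weights at most $3$ are $x_0p$, $x_1p$ and $x_0q$, and these are linearly independent. A syzygy of degree $3$ and weight $4$ is a relation
\[
\alpha x_2p+\beta x_1q+x_0h=0,\qquad \alpha,\beta\in k,\quad h\in I_{2,4}.
\]
The coefficient of $x_1^2x_2$ shows that $\beta=-\alpha$, and it follows that $h=\alpha(x_1x_3-x_2^2)$. The permanent $x_1x_3+x_2^2$ lies in $I$, so $2\alpha x_2^2\in I$. Lemma~\ref{lem:low}(2) forces $\alpha=0$, which proves the claim.

The Koszul relation $\kappa$ between $p$ and $q$ has degree $4$ and weight $5$. If $\kappa\in\m Z$, then $\kappa=\sum_ix_i\sigma_i$, where $\sigma_i\in Z$ has degree $3$ and weight $5-i$. By the claim, $\kappa=x_0\sigma_0$. This is impossible, since $x_0$ does not divide $p$. Now apply Lemma~\ref{lem:relation}.
\end{proof}

For the next two sizes there is a linear syzygy of weight $4$, so the preceding argument does not apply. We work directly in the Koszul complex instead.

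\begin{prop}\label{prop:four}
If $(m,n)$ is $(3,4)$ or $(4,4)$, then $H_1(R)^2\ne0$.
\end{prop}

\begin{proof}
Set $y_2=-x_2$, and $y_i=x_i$ for $i\ne2$. By parts (1) and (3) of Lemma~\ref{lem:low}, for each $w\le5$ all monomials $y_ay_b$ of weight $w$ have the same image $\mu_w$ in $R$. Moreover $\mu_4=0$, while $\mu_w\ne0$ for $w\in\{0,1,2,3,5\}$.

Let $e_0,\dots,e_N$ be the exterior generators of $K^R$ with $\partial e_i=y_i$, and give $e_i$ degree $1$ and weight $i$. The elements $y_0e_2-y_1e_1$ and $y_4e_0$ are cycles, and
\[
(y_0e_2-y_1e_1)\cdot y_4e_0=\mu_4\,e_2e_0-\mu_5\,e_1e_0=\mu_5\,e_0e_1.
\]
We must show that this element is not a boundary. It has degree $4$ and weight $6$, so we restrict attention to that component of $K^R$.

For $0\le a<b\le N$ with $a+b\le6$, put $[a,b]=\mu_{6-a-b}\,e_ae_b$. Then $[0,2]=0$, and the other elements $[a,b]$ form a basis in homological degree $2$. In homological degree $3$, the component is spanned by the elements $y_{6-a-b-c}\,e_ae_be_c$ with $a<b<c$ and $a+b+c\le6$. Their boundaries are
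\[
\partial(y_{6-a-b-c}\,e_ae_be_c)=[b,c]-[a,c]+[a,b].
\]

Let $\chi(1)=1$, and $\chi(a)=0$ for $a\ne1$. The rule $\theta([a,b])=\chi(b)-\chi(a)$ is compatible with the relation $[0,2]=0$, so it defines a linear functional. This functional vanishes on each of the boundaries above, whereas $\theta([0,1])=1$. Hence $[0,1]=\mu_5\,e_0e_1$ is not a boundary.
\end{proof}

\subsection{Large matrices}\label{sec:large}

Assume in this subsection that $m\ge3$ and $n\ge5$, so that $N\ge6$. Set $y_2=-x_2$ and $y_{N-2}=-x_{N-2}$, and $y_i=x_i$ otherwise. The reflection sends $y_i$ to $y_{N-i}$. By parts (1) and (4) of Lemma~\ref{lem:low}, the ideal $I$ is generated by the monomials
\begin{equation}\label{eq:monomials}
y_ay_b,\qquad 4\le a+b\le2N-4,
\end{equation}
together with the four binomials
\begin{equation}\label{eq:binomials}
\begin{gathered}
y_0y_2-y_1^2,\qquad y_0y_3-y_1y_2,\\
y_Ny_{N-2}-y_{N-1}^2,\qquad y_Ny_{N-3}-y_{N-1}y_{N-2}.
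\end{gathered}
\end{equation}
As before, let $\mu_w\in R_2$ be the common image of the monomials $y_ay_b$ of weight $w$. The space $R_2$ has basis
\[
\mu_0,\ \mu_1,\ \mu_2,\ \mu_3,\ \mu_{2N-3},\ \mu_{2N-2},\ \mu_{2N-1},\ \mu_{2N}.
\]

Let $V\subseteq R_1$ be the span of the $y_i$ with $4\le i\le N-4$, so that $V=0$ when $N\le7$. By \eqref{eq:monomials}, $V$ is annihilated by $\m$, and in particular it is an ideal of $R$. Set
\[
B=R/V,\qquad \ell=y_0-y_N.
\]

\begin{lem}\label{lem:regular}
If $B/\ell B$ has length $8$, then $\ell$ is a nonzerodivisor on $B$.
\end{lem}

\begin{proof}
The assignment $y_i\mapsto uv^i$ kills \eqref{eq:monomials} and \eqref{eq:binomials} in $k[u,v]/(v^4)$, so it defines a homomorphism on $R$. It shows that $y_0^{d-1}y_i\ne0$ in $R$ for $d\ge1$ and $0\le i\le3$. When $d\ge2$, these four elements and their reflections have eight distinct weights. Hence $\dim_kB_d=\dim_kR_d\ge8$ for $d\ge2$.

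On the other hand, the exact sequences
\[
0\to(0:_B\ell)_{j-1}\to B_{j-1}\xrightarrow{\ \ell\ }B_j\to(B/\ell B)_j\to0
\]
show that, for all large $d$,
\[
\dim_kB_d=8-\sum_{j<d}\dim_k(0:_B\ell)_j.
\]
It follows that $(0:_B\ell)=0$.
\end{proof}

\begin{prop}\label{prop:gorenstein}
If $(m,n)=(3,5)$, then $R$ is Gorenstein of codimension $6$. In particular, $H_1(R)H_5(R)\ne0$.
\end{prop}

\begin{proof}
Here $N=6$ and $B=R$. The products $\ell y_0,\dots,\ell y_6$ are
\[
\mu_0,\quad\mu_1,\quad\mu_2,\quad\mu_3-\mu_9,\quad-\mu_{10},\quad-\mu_{11},\quad-\mu_{12}.
\]
So $\overline R=R/\ell R$ is one-dimensional in degree $2$, where it is spanned by $\mu_3=y_0y_3$. In $\overline R$ we have $y_jy_0=0$ for $j\in\{0,1,2,6\}$, and $y_jy_3=0$ for $j\in\{3,4,5\}$. Thus every variable annihilates $\mu_3$, and $\overline R_3=0$. The Hilbert function of $\overline R$ is therefore $(1,6,1)$, and $\ell$ is a nonzerodivisor on $R$ by Lemma~\ref{lem:regular}.

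The elements $y_0,\dots,y_5$ form a basis of $\overline R_1$, and the only nonzero products of two of them are
\[
y_0y_3=y_1y_2=y_4y_5=\mu_3.
\]
The pairing $\overline R_1\times\overline R_1\to\overline R_2$ is thus nondegenerate, so $\overline R$ is Gorenstein. Hence $R$ is Gorenstein of dimension $1$ and codimension $6$. The last assertion follows from Theorem~\ref{thm:known}(3).
\end{proof}

\begin{prop}\label{prop:linear}
If $m\ge3$ and $m+n\ge9$, then $I$ has a linear resolution, and the Hilbert series of $R$ is
\[
\frac{1+Nz-(N-7)z^2}{1-z}.
\]
\end{prop}

\begin{proof}
The hypotheses give $n\ge5$ and $N\ge7$. For $0\le i\le3$, the monomial $y_Ny_i$ has weight between $4$ and $2N-4$, so $\ell y_i=\mu_i$. By reflection, $\ell y_{N-i}=-\mu_{2N-i}$. Therefore $\ell B_1=B_2$.

Since $\dim_kB_1=8$, the ring $B/\ell B$ has Hilbert function $(1,7)$. By Lemma~\ref{lem:regular}, $\ell$ is a nonzerodivisor on $B$. Consequently $B$ has Hilbert series $(1+7z)/(1-z)$, and its Castelnuovo--Mumford regularity equals that of $B/\ell B$, namely $1$.

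Now consider the exact sequence of $S$-modules
\[
0\to V\to R\to B\to0.
\]
We have $V\cong k(-1)^{N-7}$, which has regularity at most $1$. So $R$ has regularity at most $1$ as well; that is, $\Tor_i^S(R,k)_j=0$ for $j>i+1$. As $I$ is generated by quadrics, its resolution is linear. The Hilbert series of $R$ is $(1+7z)/(1-z)+(N-7)z$, as asserted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hankel}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are contained in Theorem~\ref{thm:known}. Assume (4). If $m=n=2$, then $I$ is principal, and otherwise Proposition~\ref{prop:linear} applies. In both cases (1) holds.

Finally, suppose that (4) fails. Then either $m=2$ and $n\ge3$, or $(m,n)$ is one of $(3,3)$, $(3,4)$, $(4,4)$, $(3,5)$. Propositions~\ref{prop:thin}, \ref{prop:four} and~\ref{prop:gorenstein} provide a nonzero product in each case, so (3) fails.
\end{proof}

\begin{rem}
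In contrast with Theorem~\ref{thm:generic}, products of two classes in $H_1(R)$ do not always detect the failure of the Golod property here. When $(m,n)=(3,5)$, the space $H_6(R)$ lies in degree $8$. By Theorem~\ref{thm:known}(3), the degree $4$ component of $H_2(R)$ is dual to the degree $4$ component of $H_4(R)$, which is zero because $I\subseteq\m^2$. Thus $H_1(R)^2=0$, although $R$ is not Golod.
\end{rem}

\section{Applications of the classification}\label{sec:applications}

We first extend the statement on permanents in \cite[Theorem A]{BCD} to all of the ideals considered above.

\begin{cor}\label{cor:linear}
Let $I=P_t(X)$. Assume that $X$ is generic or generic symmetric and $t\ge2$, or that $X$ is generic Hankel and $t=2$. Assume also that $I\ne0$. Then $I$ is Golod if and only if it has a linear resolution, if and only if all products of classes in $H_{\ge1}(R)$ vanish.
\end{cor}

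\begin{proof}
Combine Theorems~\ref{thm:known}, \ref{thm:generic} and~\ref{thm:hankel}.
\end{proof}

For the Golod ideals of Hankel matrices, we obtain the Betti numbers of both the finite resolution of $R$ and the infinite resolution of $k$.

\begin{cor}\label{cor:betti}
Let $X$ be a generic $m\times n$ Hankel matrix with $3\le m\le n$ and $m+n\ge9$. Set $N=m+n-2$ and $R=S/P_2(X)$.
\begin{enumerate}
\item For $i\ge1$, the $i$th Betti number of $R$ over $S$ is
\[
\beta_i=N\binom Ni-\binom N{i+1}+(N-7)\binom N{i-1}.
\]
\item The Poincar\'e series of $k$ over $R$ is
\[
\frac{1+z}{1-Nz-(N-7)z^2}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The ring $S$ has $N+1$ variables, so Proposition~\ref{prop:linear} gives
\[
1+\sum_{i\ge1}(-1)^i\beta_iz^{i+1}=(1-z)^N\bigl(1+Nz-(N-7)z^2\bigr).
\]
Comparing coefficients proves (1). For (2), replace $z$ by $-z$ in this identity and substitute the result into \eqref{eq:golod}.
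\end{proof}

\begin{ex}
Let $X$ be the generic $5\times5$ Hankel matrix. The ideal $P_2(X)\subseteq k[x_0,\dots,x_8]$ is generated by all monomials $x_ax_b$ with $4\le a+b\le12$, together with
\[
x_0x_2+x_1^2,\quad x_0x_3+x_1x_2,\quad x_5x_8+x_6x_7,\quad x_6x_8+x_7^2.
\]
Its resolution is linear, and the Betti numbers of the quotient ring are
\[
1,\ 37,\ 176,\ 406,\ 560,\ 490,\ 272,\ 91,\ 16,\ 1.
\]
\end{ex}

We close with some families in which the Golod property depends on the characteristic. The case $t=2$ of the first family is \cite[Corollary 2.10]{BCD}.

\begin{cor}\label{cor:char}
Let $k$ be any field. Each of the following ideals is Golod if and only if $\operatorname{char}k=2$.
\begin{enumerate}
\item $P_t(X)$, where $X$ is a generic $t\times n$ matrix and $2\le t<n$.
\item $P_{n-1}(X)$, where $X$ is a generic symmetric $n\times n$ matrix and $n\ge3$.
\item $P_2(X)$, where $X$ is a generic Hankel matrix of size $2\times n$ with $n\ge3$, or of size $3\times3$, $3\times4$, $3\times5$ or $4\times4$.
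\end{enumerate}
\end{cor}

\begin{proof}
In characteristic $2$ these are ideals of minors. By \cite[Theorem 2.4]{BCD}, the maximal minors of a generic matrix, the submaximal minors of a generic symmetric matrix, and the minors of any given size of a generic Hankel matrix all generate Golod ideals. In every other characteristic, apply Theorems~\ref{thm:generic} and~\ref{thm:hankel}.
\end{proof}

\end{document}
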